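\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Accurate singular values in nearly linear time\\via real-rooted polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All singular values of a bidiagonal matrix, however small, are computed to a
prescribed relative accuracy in a nearly linear number of bit operations.
Earlier algorithms with this accuracy take quadratic time. The result holds for
every matrix with an acyclic graph, and for the eigenvalues and singular values
of a product of a fixed number of nonnegative bidiagonal matrices.
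\end{abstract}

\section{Introduction}

Since the work of G. Golub and W. Kahan \cite{gk} in 1965, the standard route to
the singular values of a matrix has passed through a bidiagonal matrix
\[
B=\begin{pmatrix}
a_{1}&b_{1}&&\\
&a_{2}&\ddots&\\
&&\ddots&b_{n-1}\\
&&&a_{n}
\end{pmatrix}.
\]
Approximations $\widetilde{\sigma}_{j}$ to its singular values
$\sigma_{1}\geq\dots\geq\sigma_{n}$ may be required to satisfy, for all $j$, one of
\begin{align}
|\widetilde{\sigma}_{j}-\sigma_{j}|&\leq\varepsilon\sigma_{1}
\qquad\text{(absolute accuracy),}\label{abs}\\
|\widetilde{\sigma}_{j}-\sigma_{j}|&\leq\varepsilon\sigma_{j}
\qquad\text{(relative accuracy).}\label{rel}
\end{align}
These demands are far apart. If $a_{i}=1$ and $b_{i}=2$, then $B^{-1}$ has an
entry $\pm2^{n-1}$, so $\sigma_{n}\leq2^{1-n}$, and (\ref{abs}) gives no digit of
$\sigma_{n}$ until about $n$ bits are carried.

In 1990 J. Demmel and W. Kahan \cite{dk} showed that small relative changes of
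the entries of $B$ cause only small relative changes of every $\sigma_{j}$, and
they attained (\ref{rel}) by a variant of the QR iteration. The method in use
today is the dqds algorithm of K. V. Fernando and B. N. Parlett \cite{fp}, a
discrete time Toda lattice; see \cite{lgp} for a version with a worst case
bound. Call a matrix \emph{acyclic} if the bipartite graph which joins row $i$ to
column $j$ whenever the entry $(i,j)$ is nonzero is a forest. Demmel and
W. Gragg \cite{dg} proved that the acyclic patterns are exactly the sparsity
patterns with the above perturbation property, and they obtained (\ref{rel}) for
them by bisection. P. Koev \cite{ko} reached relative accuracy for the eigenvalues
and singular values of totally nonnegative matrices given by bidiagonal factors,
and R. Huang and J. Xue \cite{hx} recently treated singular values of such
products of arbitrary rank. All these algorithms need at least of the order of
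$n^{2}$ steps to find the whole spectrum in the worst case.

Faster methods exist for (\ref{abs}). The divide and conquer algorithm of M. Gu
and S. C. Eisenstat \cite{ge}, combined with the fast multipole method
\cite{gr}, finds all singular values in nearly linear time; see also \cite{cr}.
Its errors are proportional to $\Vert B\Vert$. D. Bini and V. Y. Pan \cite{bp}
solve the symmetric tridiagonal eigenvalue problem in a nearly linear number of
arithmetic operations, but on numbers whose length grows at least like $n$.
R. Imbach and G. Moroz \cite{im} find the zeros of a polynomial with floating
point coefficients in nearly linear time if they are well conditioned with
respect to the coefficients. For $\det(I+zB^{T}B)$ this condition number can be
exponential in $n$. As far as we know, it has remained open whether (\ref{rel})
can be had in nearly linear time, even for bidiagonal matrices.

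We show that it can. The matrix is never transformed, and neither coefficients
nor zeros of intermediate polynomials are computed. Let $\mathcal{P}$ be the set
of nonzero polynomials with nonnegative coefficients and only real zeros. Each
$P\in\mathcal{P}$ has the form
\begin{equation}
P(z)=cz^{\nu}\prod_{j=1}^{m}\left(z+e^{t_{j}}\right),\qquad c>0,\quad
t_{1}\leq\dots\leq t_{m},\label{form}
\end{equation}
and on the strip $|\im\zeta|<\pi$ the function $P(e^{\zeta})$ has the holomorphic
logarithm
\begin{equation}
F_{P}(\zeta)=\log c+\nu\zeta+\sum_{j=1}^{m}
\left(t_{j}+\Log\left(1+e^{\zeta-t_{j}}\right)\right),\label{F}
\end{equation}
which is real on $\mathbb{R}$. Here $\Log$ is the principal branch. We store $P$
as a piecewise polynomial approximation of $F_{P}$ on one line
$\im\zeta=\theta$, with $\theta$ slightly less than $\pi$. On this line a nearly
linear number of pieces suffices, $\im F_{P}$ counts the zeros, and the sums
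which build a characteristic polynomial out of those of its parts suffer
little cancellation. Approximating the logarithm of a partition function in a
zero-free region is familiar from the work of A. Barvinok \cite{ba}, and local
expansions on a subdivision underlie \cite{gr} and \cite{im}. The bound on
cancellation comes from compatible polynomials in the sense of M. Chudnovsky and
P. Seymour \cite{cs}, arranged in a tree as in the interlacing families of
A. Marcus, D. Spielman and N. Srivastava \cite{mss}.

An \emph{$L$-bit floating point number} is a number $a2^{b}$ with integers
$|a|,|b|<2^{L}$. An \emph{operation} on $p$-bit numbers is an arithmetic
operation, a comparison or a memory access on fixed point numbers of that
length; it is charged $p^{O(1)}$ bit operations. We assume $n\geq2$ and
$0<\varepsilon\leq1/2$. The main result reads as follows.

\begin{theorem}
\label{t1}Set $\ell=L+\log_{2}(n/\varepsilon)$.\newline
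(i) Let $G$ be an acyclic matrix with at most $n$ rows and $n$ columns, given by
the list of its nonzero entries, which are $L$-bit floating point numbers. A
deterministic algorithm computes all singular values of $G$ with relative error
at most $\varepsilon$ in $O(n\ell^{3}\log^{3}n)$ operations on
$O(\ell\log n)$-bit numbers, hence in $n\ell^{O(1)}$ bit operations.\newline
(ii) Let $B_{1},\dots,B_{k}$ be upper or lower bidiagonal $n\times n$ matrices
whose entries are nonnegative $L$-bit floating point numbers. A deterministic
algorithm computes all eigenvalues and all singular values of
$B_{1}\cdots B_{k}$ with relative error at most $\varepsilon$ in
$2^{O(k)}n\ell^{O(1)}$ bit operations.
\end{theorem}

The singular vectors cannot be written down in nearly linear time, but the same
data give access to each of their entries.

\begin{theorem}
\label{t2}Let the entries $a_{i},b_{i}$ of $B$ be positive $L$-bit floating point
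numbers, let $0<\gamma\leq1$, and set $\ell=L+\log_{2}(n/(\varepsilon\gamma))$.
Normalize the singular vectors to have length $1$ and positive first entry. After
a preprocessing of $n\ell^{O(1)}$ bit operations, any entry of the left or right
singular vector of $\sigma_{j}$ can be found with error at most $\varepsilon$ in
$\ell^{O(1)}$ bit operations, provided $|\log(\sigma_{k}/\sigma_{j})|\geq\gamma$
for all $k\neq j$.
\end{theorem}

Theorem \ref{t1} assumes nothing about gaps, rank or condition number, and values
equal to $0$ are returned exactly. By \cite{dg}, part (i) covers every sparsity
pattern for which the entries always determine the singular values to high
relative accuracy. Part (ii) bounds the forward error for matrices which are in
general not symmetric. Theorem \ref{t2} may be compared with the method of
I. S. Dhillon and Parlett \cite{dp}, which under a relative gap assumption spends
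$O(n)$ operations on each vector.

The bounds are asymptotic. We have not optimized the logarithmic factors, and we
make no claim about speed in practice.

\section{Basic properties of $F_{P}$}

This section explains how to count zeros and how to add polynomials when only
logarithms are available.

Let $N\geq1$ be an integer which bounds the degrees of all polynomials under
consideration, and let $T\geq4$ be a power of $2$. Set
\begin{equation}
\eta=\varepsilon/8,\qquad\rho=\max\{2^{-k};\ k\in\mathbb{N},\ 2^{-k}\leq\eta/(4N)\},
\qquad\theta=\pi-\rho>3,\label{par}
\end{equation}
and let $p$ be an integer with
\begin{equation}
2^{p}\geq24NT/\rho.\label{p}
\end{equation}
The values of $T$ and $p$ are fixed in Section \ref{s4}. All operations are on
$O(p)$-bit numbers. We write
\[
f_{P}(t)=F_{P}(t+i\theta)\qquad\text{for }t\in\mathbb{R}.
\]
For $0<\beta\leq1$ we shall often use
\begin{equation}
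|1+e^{\xi}|\geq\beta/2\qquad\text{if }|\im\xi|\leq\pi-\beta\text{ \ or \ }
|\re\xi|\geq\beta.\label{el}
\end{equation}
Indeed, the left side is at least $\sin\beta$ in the first case and at least
$1-e^{-\beta}$ in the second.

For $P$ as in (\ref{form}) put $\kappa_{P}(t)=\nu+\#\{j;\ t_{j}\leq t\}$.

\begin{lemma}
\label{l1}(i) $\im f_{P}(t)=\nu\theta+\sum_{j}\alpha(t-t_{j})$, where
$\alpha:\mathbb{R}\rightarrow(0,\theta)$ is increasing and
\begin{equation}
\alpha(-u)\leq\rho/u,\qquad\alpha(u)\geq\theta-\rho/u\qquad\text{for }u>0.
\label{al}
\end{equation}
(ii) If $|y-\im f_{P}(t)|\leq1/4$, then
\[
\kappa_{P}(t-\eta)-1/4<y/\theta<\kappa_{P}(t+\eta)+1/4.
\]
\end{lemma}

\begin{proof}
By (\ref{F}) the formula in (i) holds with $\alpha(u)=\im\Log(1+e^{u+i\theta})$.
This function is positive, its derivative is
$e^{u}\sin\theta\,|1+e^{u+i\theta}|^{-2}>0$, and $\alpha(u)+\alpha(-u)=\theta$.
For $u>0$,
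\[
\alpha(-u)=\arctan\frac{e^{-u}\sin\rho}{1-e^{-u}\cos\rho}
\leq\frac{\rho}{e^{u}-1}\leq\frac{\rho}{u},
\]
which gives (\ref{al}). Applying (\ref{al}) to the terms with $t_{j}\leq t-\eta$
and to those with $t_{j}>t+\eta$, we obtain
\[
\theta\kappa_{P}(t-\eta)-N\rho/\eta\leq\im f_{P}(t)
\leq\theta\kappa_{P}(t+\eta)+N\rho/\eta.
\]
Since $N\rho/\eta\leq1/4$ and $\theta>3$, (ii) follows.
\end{proof}

Products are easy, because $F_{PQ}=F_{P}+F_{Q}$. For sums we need a hypothesis.
Call $P,Q\in\mathcal{P}$ \emph{compatible} if $P+xQ\in\mathcal{P}$ for every
$x>0$.

\begin{lemma}
\label{l2}If $P,Q$ are compatible, then
$|\im(F_{Q}(\zeta)-F_{P}(\zeta))|\leq|\im\zeta|$ for $|\im\zeta|<\pi$.
\end{lemma}

\begin{proof}
The function $u=\im(F_{Q}-F_{P})$ is harmonic on the strip and vanishes on
$\mathbb{R}$. If $u(\zeta)=\pm\pi$, then $Q(e^{\zeta})/P(e^{\zeta})=-1/x$ for some
$x>0$. So $P+xQ$ has the zero $e^{\zeta}\notin(-\infty,0]$, which is impossible.
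By connectedness $|u|<\pi$ everywhere. For $0<b<\pi$ the maximum principle for
bounded harmonic functions on $0\leq\im\zeta\leq b$ gives
$|u(\zeta)|\leq\pi\im\zeta/b$ there. Let $b\rightarrow\pi$, and use
$u(\overline{\zeta})=-u(\zeta)$ for the lower half of the strip.
\end{proof}

\begin{lemma}
\label{l3}Let $P,Q$ be compatible and $2^{-p}\leq\delta\leq\rho/4$. From
approximations of $f_{P}(t)$ and $f_{Q}(t)$ with errors at most $\delta$ one
obtains $f_{P+Q}(t)$ with error at most $9\delta/\rho$ in $O(p)$ operations.
\end{lemma}

\begin{proof}
The function $S(a,b)=a+\Log(1+e^{b-a})$ is holomorphic on the convex domain
$|\im(b-a)|<\pi$. It is symmetric for real $a,b$, hence on the whole domain. By
Lemma \ref{l2} the function $S(F_{P},F_{Q})$ is holomorphic on the strip. It agrees
with $F_{P+Q}$ on $\mathbb{R}$, and therefore everywhere.

On the segment from $(f_{P}(t),f_{Q}(t))$ to the pair of approximations, Lemma
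\ref{l2} gives $|\im(b-a)|\leq\theta+2\delta\leq\pi-\rho/2$. By (\ref{el}) the
derivatives
\[
\partial_{a}S=(1+e^{b-a})^{-1},\qquad\partial_{b}S=(1+e^{a-b})^{-1}
\]
have modulus at most $4/\rho$ there. So the value of $S$ changes by at most
$8\delta/\rho$. By symmetry we may evaluate $S$ with $\re(b-a)\leq0$, and this is
done with error $2^{-p}\leq\delta/\rho$ in $O(p)$ operations (see
Section \ref{ar}).
\end{proof}

\section{Tabulation of $f_{P}$}

Here we show that a nearly linear number of values of $f_{P}$ is enough to
recover all other values quickly. The $t_{j}$ need not be known.

Throughout this section $P\in\mathcal{P}$ has the form (\ref{form}) with
\begin{equation}
|\log c|\leq T,\qquad|t_{j}|\leq T-2\quad\text{for all }j.\label{range}
\end{equation}
Then (\ref{F}), (\ref{p}) and (\ref{el}) give $|f_{P}|\leq2^{O(p)}$ on $[-T,T]$,
so these values fit into our numbers. A \emph{dyadic interval} is an interval
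$I=[t_{0}-r,t_{0}+r]$ with $r\geq\rho/2$ which arises from $[-T,T]$ by repeated
halving. Its radius $r$ is a power of $2$. We call $I$ \emph{good} if $r=\rho/2$,
or if $|t_{j}-t_{0}|\geq2r$ for all $j\geq1$.

\begin{lemma}
\label{l4}On a good interval, $f_{P}$ differs by at most $2^{-p}$ from a
polynomial of degree at most $4p$.
\end{lemma}

\begin{proof}
The derivative
\begin{equation}
f_{P}^{\prime}(t)=\nu+\sum_{j=1}^{m}\left(1+e^{t_{j}-t-i\theta}\right)^{-1}
\label{der}
\end{equation}
is meromorphic in $t\in\mathbb{C}$. Let $|t-t_{0}|\leq3r/2$. If $r=\rho/2$, then
$|\im(t+i\theta)|\leq\pi-\rho/4$. Otherwise $|\re(t_{j}-t)|\geq r/2\geq\rho/4$ for
all $j\geq1$. In both cases (\ref{el}) gives $|f_{P}^{\prime}(t)|\leq8N/\rho$. Thus
$f_{P}$ continues holomorphically to this disc, and
$|f_{P}(t)-f_{P}(t_{0})|\leq12NT/\rho$ on it. By Cauchy's estimate and (\ref{p}),
the Taylor polynomial of degree $4p$ at $t_{0}$ has on $I$ an error at most
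\[
\frac{12NT}{\rho}\sum_{k>4p}\left(\frac{2}{3}\right)^{k}
=\frac{24NT}{\rho}\left(\frac{16}{81}\right)^{p}\leq2^{-p}.
\]
\end{proof}

A \emph{$\delta$-table} of $P$ is a data structure which, for any given
$t\in[-T,T]$, returns $f_{P}(t)$ with error at most $\delta$ in $O(p)$ operations.

\begin{proposition}
\label{p1}Let $2^{-p}\leq\delta\leq1/4$ and $R\geq p$. Suppose that $f_{P}(t)$ can
be computed with error at most $\delta$ in $R$ operations for any given
$t\in[-T,T]$. Then a $3p\delta$-table of $P$ can be built in
$O((m+1)\,pR\log(T/\rho))$ operations.
\end{proposition}

\begin{proof}
We examine dyadic intervals $I=[t_{0}-r,t_{0}+r]$, beginning with $[-T,T]$. If
$r=\rho/2$, accept $I$. If $r\geq\rho$, put
\[
t_{-}=\max\{t_{0}-4r,-T\},\qquad t_{+}=\min\{t_{0}+4r,T\},
\]
and compute $D(I)=\im f_{P}(t_{+})-\im f_{P}(t_{-})$ with error at most
$2\delta\leq1/2$. Accept $I$ if the computed value is at most $1$. Otherwise reject
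$I$ and examine its two halves. The accepted intervals partition $[-T,T]$.

Every accepted interval is good. Indeed, suppose $r\geq\rho$ and
$|t_{j}-t_{0}|<2r$ for some $j\geq1$. By (\ref{range}) both $t_{+}-t_{j}$ and
$t_{j}-t_{-}$ are at least $\min\{2r,2\}\geq2\rho$. Then (i) of Lemma \ref{l1}
gives $D(I)\geq\theta-1>2$, and $I$ is rejected.

A rejected interval has $D(I)\geq1/2$. For a fixed $r$ the intervals
$[t_{-},t_{+}]$ fall into four families, each with disjoint interiors. The function
$\im f_{P}$ is nondecreasing with total increase at most $m\pi$. Hence at most
$8\pi m$ intervals of radius $r$ are rejected, and altogether
$O((m+1)\log(T/\rho))$ intervals are examined.

On each accepted interval compute $f_{P}$ at the $4p+1$ Chebyshev points and store
the interpolating polynomial. This takes $O(pR+p^{2})=O(pR)$ operations. The
Lebesgue constant is at most $p$, and rounding contributes at most $2^{-p}$
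(Section \ref{ar}). By Lemma \ref{l4} the total error is at most
\[
(1+p)2^{-p}+p\delta+2^{-p}\leq3p\delta.
\]
To evaluate the table at $t$, descend through the $O(\log(T/\rho))=O(p)$ levels of
the subdivision and evaluate one polynomial of degree at most $4p$.
\end{proof}

\section{Zeros of partition functions}\label{s4}

We now combine Lemma \ref{l3} and Proposition \ref{p1} into an algorithm. It is
convenient to do so for a class of polynomials which contains both cases of
Theorem \ref{t1}.

A \emph{network} is a graph $(V,E)$ with $|V|=N$, where multiple edges are
allowed and loops are not, together with a weight $\phi_{v}(s)$ for each $v\in V$
and $s\in\{0,1\}^{E}$. The weight depends only on the values of $s$ on the edges
at $v$. It is either $0$ or a monomial $cz^{d}$, where $d\in\{0,1\}$ and $c$ is a
positive $L$-bit floating point number. For $x\in(0,\infty)^{E}$ set
\[
Z(z;x)=\sum_{s\in\{0,1\}^{E}}\prod_{v\in V}\phi_{v}(s)\prod_{e\in E}x_{e}^{s(e)},
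\qquad Z(z)=Z(z;1,\dots,1).
\]
We call $Z(z)$ the partition function. The network is \emph{real-rooted} if
$Z(\cdot\,;x)\in\mathcal{P}$ for every $x\in(0,\infty)^{E}$, and we assume this in
the rest of the section.

For $U\subset V$ let $\partial U$ be the set of edges with exactly one end in $U$,
and call an edge \emph{inner} if both its ends are in $U$. A \emph{state} of $U$ is
an element $s\in\{0,1\}^{\partial U}$. Let $Z_{U,s}(z)$ be the sum of
$\prod_{v\in U}\phi_{v}$ over all extensions of $s$ to the inner edges. Its degree
is at most $|U|$. If $r$ prescribes the values on some inner edges, $Z_{U,s}^{r}$
denotes the part of this sum which agrees with $r$. The state $s$ is
\emph{feasible} if $Z_{U,s}Z_{V\backslash U,s}\neq0$, that is, if it extends to an
element of $\{0,1\}^{E}$ of nonzero weight.

\begin{lemma}
\label{l5}Let $s$ be a feasible state of $U$.\newline
(i) Every $Z_{U,s}^{r}$ is $0$ or belongs to $\mathcal{P}$.\newline
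(ii) Let $r0$ and $r1$ be the two extensions of $r$ to one more inner edge $e$. If
$Z_{U,s}^{r0}$ and $Z_{U,s}^{r1}$ are both nonzero, they are compatible.
\end{lemma}

\begin{proof}
Let $y>0$. Put $x_{e^{\prime}}=y$ on the edges $e^{\prime}$ where $s$ or $r$
prescribes $1$, and let $k$ be their number. Put $x_{e^{\prime}}=1/y$ where $s$ or
$r$ prescribes $0$, and $x_{e^{\prime}}=1$ elsewhere. Then
\[
\lim_{y\rightarrow\infty}y^{-k}Z(z;x)=Z_{V\backslash U,s}(z)\,Z_{U,s}^{r}(z).
\]
By Hurwitz's theorem the limit vanishes identically or has no zero in
$\mathbb{C}\backslash(-\infty,0]$. Since $Z_{V\backslash U,s}\neq0$ and all
coefficients are nonnegative, (i) follows. If we give $x_{e}$ an arbitrary positive
value in place of $1$, the last factor becomes $Z_{U,s}^{r0}+x_{e}Z_{U,s}^{r1}$,
which proves (ii).
\end{proof}

Set $K=2^{L+1}N+|E|$, and let $T$ be the least power of $2$ with $T\geq2K+3$. A
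nonzero coefficient of any $Z_{U,s}^{r}$ is a sum of at most $2^{|E|}$ products of
at most $N$ positive $L$-bit floating point numbers, so it lies in
$[e^{-K},e^{K}]$. Cauchy's bound for the zeros, applied to the polynomial and to
its reversal, gives $|t_{j}|\leq2K+1$. Hence all nonzero polynomials of Lemma
\ref{l5} satisfy (\ref{range}). For feasible $s$ we write $f_{U,s}$ for $f_{P}$
with $P=Z_{U,s}$.

\begin{lemma}
\label{l6}Let $U$ be the disjoint union of $U_{1}$ and $U_{2}$, where
$|\partial U_{1}|,|\partial U_{2}|\leq w\leq p$. Suppose that the feasible states
of $U_{1}$ and $U_{2}$ are known, together with the values $f_{U_{i},s_{i}}(t)$ for
these states with errors at most $\delta\geq2^{-p}$. If
$\delta^{\prime}=2(9/\rho)^{w}\delta\leq\rho/4$, then for each feasible state $s$
of $U$ one obtains $f_{U,s}(t)$ with error at most $\delta^{\prime}$ in
$O(2^{w}p)$ operations.
\end{lemma}

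\begin{proof}
Let $e_{1},\dots,e_{k}$, $k\leq w$, be the edges between $U_{1}$ and $U_{2}$. An
assignment $r$ on all of them determines, together with $s$, states $s_{1},s_{2}$
of $U_{1},U_{2}$, and
\begin{equation}
Z_{U,s}^{r}=Z_{U_{1},s_{1}}Z_{U_{2},s_{2}},\qquad Z_{U,s}=\sum_{r}Z_{U,s}^{r}.
\label{join}
\end{equation}
As $s$ is feasible, the product is nonzero exactly when $s_{1}$ and $s_{2}$ are
both feasible. In that case its logarithm
$f_{U_{1},s_{1}}(t)+f_{U_{2},s_{2}}(t)$ is known with error at most $2\delta$.

We sum over $e_{k},e_{k-1},\dots,e_{1}$ one edge at a time, using
$Z_{U,s}^{r}=Z_{U,s}^{r0}+Z_{U,s}^{r1}$. At each step we know which summands
vanish. If neither does, they are compatible by Lemma \ref{l5}, and Lemma \ref{l3}
applies. There are fewer than $2^{w}$ additions, nested to depth at most $w$, and
each level multiplies the error bound by $9/\rho$.
\end{proof}

A \emph{decomposition} of the graph is a binary tree of nonempty subsets of $V$.
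Its root is $V$, its leaves are the single vertices, and every other node is the
disjoint union of its two children. It has \emph{width} at most $w$ if
$|\partial U|\leq w$ for all its nodes $U$.

\begin{proposition}
\label{p2}Let a real-rooted network be given with a decomposition of height $h$
and width at most $w$, where $w\geq1$. Set $\ell_{0}=L+\log_{2}(wN/\varepsilon)$.
Then the numbers $\nu,m$ in the factorization (\ref{form}) of $Z$ can be found
exactly, and all $t_{j}$ with error at most $\varepsilon/4$, in
\[
O\left(4^{w}N(h+1)\,\ell_{0}\,p^{2}\right)
\]
operations on $O(p)$-bit numbers, where $p=O(w(h+1)\ell_{0})$.
\end{proposition}

\begin{proof}
We have $|E|\leq wN$, so $\log(NT/\rho)=O(\ell_{0})$. Put
\[
p=\lceil Cw(h+1)\ell_{0}\rceil,\qquad M=6p\,(9/\rho)^{w}.
\]
Since $h<N$, we have $\log M\leq\log C+O(w\ell_{0})$. Therefore, for a large
absolute constant $C$, (\ref{p}) holds and
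\begin{equation}
M^{2h+2}2^{-p}\leq\rho/4.\label{M}
\end{equation}
The exponent $2h+2$ leaves room for the proof of Theorem \ref{t2}.

First we find the feasible states of all nodes. A pass from the leaves to the root
decides by (\ref{join}) which $Z_{U,s}$ are nonzero. The empty state of the root is
feasible, and a state of a child is feasible exactly when it occurs in a nonzero
term of (\ref{join}) for a feasible state of the parent. So a second pass finishes
the task. Both passes together take $O(4^{w}wN)$ operations.

Next we build an $M^{j}2^{-p}$-table of $Z_{U,s}$ for each node $U$ of height $j$
and each feasible $s$. At a leaf $f_{U,s}(t)=\log c+d(t+i\theta)$, and we store
this linear function. At a node of height $j\geq1$, the tables of the two children
and Lemma \ref{l6} give $f_{U,s}(t)$ at any $t\in[-T,T]$ in $R=O(2^{w}p)$
operations, with error at most $2(9/\rho)^{w}M^{j-1}2^{-p}$. Proposition \ref{p1}
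turns this into an $M^{j}2^{-p}$-table. By (\ref{M}) the hypotheses on the size of
the errors hold throughout. The node has at most $2^{w}$ states and
$\deg Z_{U,s}\leq|U|$, so it costs $O(4^{w}|U|\ell_{0}p^{2})$ operations. The sum
of $|U|$ over all nodes is at most $N(h+1)$.

At the root we now have a $1/4$-table of $Z$. Let $y(t)$ be the imaginary part of
the value it returns. By (\ref{range}) and (ii) of Lemma \ref{l1}, the integers
nearest to $y(-T)/\theta$ and $y(T)/\theta$ are $\nu$ and $\nu+m$. For
$1\leq j\leq m$ the same lemma shows
\[
y(t)/\theta>\nu+j-\tfrac{1}{2}\ \Longrightarrow\ t_{j}\leq t+\eta,\qquad
y(t)/\theta\leq\nu+j-\tfrac{1}{2}\ \Longrightarrow\ t_{j}>t-\eta,
\]
with a margin of $1/4$ for rounding. Bisection with this test, started from
$[-T,T]$, maintains an interval $[a,b]$ such that $a-\eta\leq t_{j}\leq b+\eta$.
After $O(\ell_{0})$ steps $b-a\leq\eta$, and then
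$|t_{j}-a|\leq2\eta=\varepsilon/4$. For all $j$ together this takes
$O(N\ell_{0}p)$ operations.
\end{proof}

\section{Networks of acyclic matrices and bidiagonal products}

It remains to express our characteristic polynomials as partition functions. In
both cases the edge variables $x_{e}$ merely rescale the entries, and this is why
the networks are real-rooted. We write $A[R,C]$ for the submatrix of $A$ with rows
$R$ and columns $C$.

\begin{lemma}
\label{l7}Let $G$ have $q\geq1$ nonzero entries, all $L$-bit floating point
numbers, and let its bipartite graph be a tree. Then $\det(I+zG^{T}G)$ is the
partition function of a real-rooted network with $2L$-bit coefficients on a tree
with $2q$ vertices of degree at most $3$. If the graph of $G$ is a path, so is
this tree.
\end{lemma}

\begin{proof}
Denote by $g_{e}$ the entry belonging to an edge $e$. A forest has at most one
perfect matching, so each minor of $G$ has at most one nonzero term. The
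Cauchy-Binet formula gives the weighted matching polynomial (cf.\ \cite{hl})
\begin{equation}
\det(I+zG^{T}G)=\sum_{|R|=|C|}z^{|C|}\left(\det G[R,C]\right)^{2}
=\sum_{\text{matchings }\mathcal{M}}\ \prod_{e\in\mathcal{M}}zg_{e}^{2}.
\label{match}
\end{equation}
Replace each vertex $v$, with edges $e_{1},\dots,e_{d}$, by a path
$v_{1},\dots,v_{d}$ with new edges $e_{i}^{\prime}=v_{i}v_{i+1}$, and attach
$e_{i}$ to $v_{i}$. With the convention $s(e_{0}^{\prime})=0$, impose at $v_{i}$
the condition
\[
s(e_{i-1}^{\prime})+s(e_{i})=s(e_{i}^{\prime})\quad(i<d),\qquad
s(e_{d-1}^{\prime})+s(e_{d})\leq1\quad(i=d).
\]
If it fails, put $\phi_{v_{i}}=0$. If it holds, put
$\phi_{v_{i}}=(zg_{e_{i}}^{2})^{s(e_{i})}$ when $v$ is a column and
$\phi_{v_{i}}=1$ when $v$ is a row.

The assignments of nonzero weight correspond one-to-one to the matchings, so
$Z(z)$ equals (\ref{match}). For them
$s(e_{i}^{\prime})=s(e_{1})+\dots+s(e_{i})$. Hence the factor
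$\prod x_{e}^{s(e)}$ has the form $\prod_{e\in\mathcal{M}}y_{e}$, with positive
$y_{e}$ depending only on $x$. Thus $Z(z;x)=\det(I+zG_{y}^{T}G_{y})$, where $G_{y}$
has the entries $\sqrt{y_{e}}\,g_{e}$, and this polynomial belongs to
$\mathcal{P}$.
\end{proof}

\begin{lemma}
\label{l8}Let $k\geq2$ and $A=B_{1}\cdots B_{k}$ as in (ii) of Theorem \ref{t1}.
Then $\det(I+zA)$ is the partition function of a real-rooted network with $kn$
vertices, which has a decomposition of width at most $16k$ and height
$\lceil\log_{2}kn\rceil$.
\end{lemma}

\begin{proof}
The Cauchy-Binet formula gives
\begin{equation}
\det(I+zA)=\sum z^{|S_{0}|}\prod_{i=1}^{k}\det B_{i}[S_{i-1},S_{i}],\label{cb}
\end{equation}
where $S_{0},\dots,S_{k}$ run over subsets of $\{1,\dots,n\}$ of equal size with
$S_{k}=S_{0}$. An injective map which sends each $j$ of its domain to $j$ or $j+1$
is increasing, and the same is true with $j-1$ in place of $j+1$. So a minor of
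$B_{i}$ has at most one nonzero term, and that term has the sign $+$.

Take the vertices $(i,j)$ with $0\leq i<k$, $1\leq j\leq n$, and identify $(k,j)$
with $(0,j)$. For each nonzero entry $B_{i}(j,j^{\prime})$ draw an edge directed
from $(i-1,j)$ to $(i,j^{\prime})$. Call $e$ chosen if $s(e)=1$. For $v=(i,j)$ put
$\phi_{v}=1$ if no edge at $v$ is chosen. If exactly one incoming and one outgoing
edge are chosen, let $\phi_{v}$ be the entry belonging to the outgoing edge,
multiplied by $z$ when $i=0$. In all other cases put $\phi_{v}=0$. The assignments
of nonzero weight correspond to the nonzero terms of (\ref{cb}), so
$Z(z)=\det(I+zA)$.

The variables $x_{e}$ multiply the entries of the $B_{i}$ by positive numbers.
Hence $Z(z;x)=\det(I+zA_{x})$ for another product $A_{x}$ of nonnegative bidiagonal
matrices. All minors of $A_{x}$ are nonnegative by the Cauchy-Binet formula. By the
theorem of Gantmacher and Krein, a square matrix all of whose minors are
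nonnegative has only real nonnegative eigenvalues (see \cite{an}). Therefore
$Z(\cdot\,;x)\in\mathcal{P}$.

Finally order the vertices by $kj+i$ and halve intervals in this order repeatedly.
The ends of an edge are less than $2k$ apart and the degrees are at most $4$, so at
most $16k$ edges leave any interval.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) After permuting rows and columns, $G$ is a direct sum of matrices whose graphs
are trees, together with zero rows and columns. Apply Lemma \ref{l7} to each
summand. The resulting networks have fewer than $4n$ vertices in all, and by Lemma
\ref{la} in the Appendix they have decompositions of width at most $4$ and height
$O(\log n)$. For $Z=\det(I+zG^{T}G)$ the numbers $t_{j}$ are the $-2\log\sigma$,
where $\sigma$ runs over the nonzero singular values. Proposition \ref{p2}, with
$\ell_{0}=O(\ell)$ and $p=O(\ell\log n)$, finds their number exactly and their
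values with error $\varepsilon/4$ in $O(n\ell^{3}\log^{3}n)$ operations. We return
the corresponding numbers $e^{-t/2}$ in floating point form, with relative rounding
error at most $\varepsilon/4$, add the right number of zeros, and sort. The result
satisfies (\ref{rel}).

(ii) If $k=1$, append the identity matrix as a second factor. For $Z=\det(I+zA)$
the $t_{j}$ are the $-\log\lambda$, where $\lambda$ runs over the nonzero
eigenvalues of $A$ with algebraic multiplicity. Lemma \ref{l8} and Proposition
\ref{p2} give them in $2^{O(k)}n\ell^{O(1)}$ bit operations. For the singular
values apply this to $A^{T}A$, which is a product of $2k$ nonnegative bidiagonal
matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The network of $B$ in Lemma \ref{l7} is a path, and we decompose it by repeated
halving. Run the algorithm of Proposition \ref{p2} with
$\varepsilon_{1}=\varepsilon^{2}\gamma/C_{1}$ in place of $\varepsilon$, where
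$C_{1}$ is a large absolute constant, and keep all tables. From now on $\eta$,
$\rho$, $\theta$ are the parameters (\ref{par}) of this run. A second run, with
$\rho^{2}$ in place of $\varepsilon$, gives for each $\lambda=\sigma_{j}^{2}$ a
number $t\in[-T,T]$ with $|t+\log\lambda|\leq\rho^{2}$. This is the preprocessing.

The matrix $H=B^{T}B$ is tridiagonal with positive off-diagonal entries. Let $v$ be
its normalized eigenvector for $\lambda$, and fix an index $i$. Let $H_{-}$ and
$H_{+}$ be the principal submatrices with indices less than $i$ and greater than
$i$, and set $P_{\pm}(z)=\det(I+zH_{\pm})$. By (\ref{match}), $P_{\pm}=Z_{U_{\pm},0}$,
where $U_{-}$ and $U_{+}$ are the parts of the path on the two sides of the
vertices which replace column $i$. Each $U_{\pm}$ is a union of at most $h+1$
consecutive nodes of the decomposition. We join these one by one, starting at the
end of the path, by Lemma \ref{l6}. Each intermediate set has one boundary edge,
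and both its states are feasible. By (\ref{M}) we obtain $f_{P_{\pm}}(t)$ with
error at most $\rho/4$, in $\ell^{O(1)}$ bit operations.

As in \cite{dp}, the size of $v_{i}$ is read off from a diagonal entry of the
resolvent. Cramer's rule gives
\begin{equation}
g(z):=\frac{P_{-}(z)P_{+}(z)}{Z(z)}=\frac{v_{i}^{2}}{1+z\lambda}
+\sum_{\lambda^{\prime}\neq\lambda}\frac{(v_{i}^{\prime})^{2}}{1+z\lambda^{\prime}},
\label{res}
\end{equation}
where $\lambda^{\prime},v^{\prime}$ run over the other eigenpairs. By (\ref{el})
and the gap assumption, the last sum has modulus at most $4/\gamma$ whenever
$\left|\log|z\lambda|\right|\leq\gamma/2$. At $z=e^{t+i\theta}$ we have
$|1+z\lambda|=\rho(1+O(\rho))$, and therefore
\[
\rho\,|g(z)|=v_{i}^{2}+O(\rho/\gamma).
\]
Since $\log|g(z)|$ is known with error at most $\rho$, we obtain $|v_{i}|$ with
error $O(\sqrt{\rho/\gamma})$. This is at most $\varepsilon/4$ if $C_{1}$ is large.

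If $|v_{i}|<\varepsilon/4$, either sign gives an error less than $\varepsilon$. So
assume $|v_{i}|\geq\varepsilon/4$. The three-term recurrence gives
\[
v_{i}=\frac{v_{1}\det(\lambda I-H_{-})}{H_{12}H_{23}\cdots H_{i-1,i}}.
\]
Hence the sign of $v_{i}$ is $(-1)^{\kappa}$, where
$\kappa=\kappa_{P_{-}}(-\log\lambda)$ is the number of eigenvalues of $H_{-}$ above
$\lambda$. Put $\omega=\varepsilon^{2}\gamma/200$. For $z=-e^{\tau}$ with
$0<|\tau+\log\lambda|\leq\omega$, the first term on the right of (\ref{res}) has
modulus at least $\varepsilon^{2}/(32\omega)>4/\gamma$. So $g(z)\neq0$ and
$P_{-}(z)\neq0$. At $z=-1/\lambda$ the function $g$ has a pole and $Z$ has a simple
zero, so $P_{-}$ does not vanish there either. For large $C_{1}$ we have
$\eta+\rho^{2}\leq\omega$, and then $\kappa_{P_{-}}(t\pm\eta)=\kappa$. By (ii) of
Lemma \ref{l1}, $\kappa$ is the integer nearest to the computed value of
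$\im f_{P_{-}}(t)/\theta$. This determines the sign.

The left singular vectors are treated in the same way with $H=BB^{T}$, using row
$i$ in place of column $i$.
\end{proof}

\section{Appendix}

\subsection{Decomposition of trees}

Balanced decompositions of trees with few boundary edges are standard; see for
instance G. N. Frederickson \cite{fr}. We include a proof of the form used above.

\begin{lemma}
\label{la}A tree with $N\geq2$ vertices of degree at most $3$ has a decomposition
of width at most $4$ and height $O(\log N)$, which can be found in $O(N\log N)$
operations.
\end{lemma}

\begin{proof}
All nodes will be connected sets. We split a node $U$ with $|U|\geq2$ by deleting
one inner edge.

Suppose $|\partial U|\leq3$. Take a vertex of $U$ whose removal leaves components
of size at most $|U|/2$. There are at most three of them, so the largest has at
least $\lceil(|U|-1)/3\rceil\geq|U|/4$ vertices. Delete the edge leading to it.
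Both parts have at most $3|U|/4$ vertices and at most $4$ boundary edges.

Suppose $|\partial U|=4$. The smallest subtree containing the four boundary edges
has four leaves and degrees at most $3$. So it has exactly two vertices of degree
$3$, and both lie in $U$. Delete an edge of the path between them. Each part then
has $3$ boundary edges.

Among any two successive splittings at least one is of the first kind, so the
height is $O(\log N)$. Each splitting takes $O(|U|)$ operations.
\end{proof}

\subsection{Arithmetic and interpolation}\label{ar}

We collect the routine facts on finite precision which were used. After argument
reduction, power series give each of the following with error $2^{-Cp}$, for any
fixed $C$, in $O(p)$ operations on $O(p)$-bit numbers (see \cite{bz}): the
constants $\pi$ and $\log2$; the value $e^{\xi}$ for $\re\xi\leq0$ and
$|\im\xi|\leq\pi$; and the value $\Log y$ for $\re y\geq0$ and
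$2^{-p}\leq|y|\leq2^{p}$. If $\re\xi<-Cp$, one simply replaces $e^{\xi}$ by $0$.

In Lemma \ref{l3} the number $y=1+e^{b-a}$ has $\re y\geq0$ and
$\rho/4\leq|y|\leq2$, so it stays away from the cut of $\Log$. Floating point
numbers occur only in the input and the output. They are converted by
$\log(a2^{b})=\log a+b\log2$ and by $e^{t}=2^{b}e^{t-b\log2}$ with a suitable
integer $b$.

Interpolation at the $q+1$ zeros of the Chebyshev polynomial of degree $q+1$,
transferred to an interval $I$, has Lebesgue constant
$\Lambda\leq1+\frac{2}{\pi}\log(q+1)$ (see \cite{ri}). Thus, if a function is
within $\delta_{1}$ of a polynomial of degree at most $q$ on $I$, and its values
at the nodes are given with error $\delta_{2}$, the interpolant is within
$(1+\Lambda)\delta_{1}+\Lambda\delta_{2}$ of the function. For $q=4p$ we have
$\Lambda\leq p$, because (\ref{p}) forces $p\geq10$.

The coefficients of the interpolant in the Chebyshev basis are given by a discrete
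cosine transform, in $O(q^{2})$ operations. A value is then found by the three-term
recurrence in $O(q)$ operations. These steps magnify rounding errors by at most
$2^{O(p)}$. The same holds for the rounding of the nodes, since
$|f_{P}^{\prime}|\leq2N/\rho$ on $\mathbb{R}$ by (\ref{der}) and (\ref{el}). So
$O(p)$ bits keep the total effect of rounding below $2^{-p}$.

\end{document}
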